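\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\Vp}{V^\parallel}
\newcommand{\dVp}{\dot V^\parallel}
\newcommand{\chie}{\chi^\varepsilon}
\newcommand{\nc}{\nabla^\chi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\en}[1]{\lVert #1\rVert_{*}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
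\renewcommand{\d}{\,\mathrm{d}}

\title{The 1d Gross--Pitaevskii dynamics of strongly confined bosons for all confinement rates and all radial repulsive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study $N$ bosons in $\R^3$ that are confined to a width $\eps$ in two directions and interact through a non-negative radial potential with scattering length $O(\eps^2/N)$. We prove that Bose--Einstein condensation persists in time and that the condensate solves a one-dimensional cubic Schr\"odinger equation, along every sequence $(N,\eps)\to(\infty,0)$. The interaction may have any range and may contain a hard core. The initial energy per particle need not converge to the effective energy: it is enough that it be bounded, or only tight. This removes the admissibility and moderate confinement conditions from the theorems of Bo\ss mann and of Bo\ss mann and Teufel, and proves the conjecture that the dynamics become linear when the range of the interaction is much larger than $\eps$. The proof uses a condensate projection dressed with a Jastrow factor and a weakly damped many-body evolution.
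\end{abstract}

\section{Introduction}
Write $z=(x,y)\in\R^{1+2}$ and consider $N$ bosons with Hamiltonian
\begin{equation}\label{H}
H(t)=\sum_{j=1}^N\Big(-\Delta_j+\tfrac1{\eps^2}\big(V^\perp(\tfrac{y_j}{\eps})-E_0\big)+\Vp(t,z_j)\Big)+\sum_{i<j}w(z_i-z_j).
\end{equation}
Here $E_0$ is the lowest eigenvalue of $-\Delta_y+V^\perp$, and subtracting it only changes a phase. If $\chi$ is the corresponding ground state, the transverse ground state of the scaled trap is $\chie(y)=\eps^{-1}\chi(y/\eps)$. The interaction $w\geq0$ depends on $N$ and $\eps$. The standard examples are
\begin{equation}\label{wbeta}
w(z)=\tfrac{\eps^2}{N}\mu^{-3}v(z/\mu),\qquad \mu=(N/\eps^2)^{-\beta},\qquad 0<\beta\leq1,
\end{equation}
where $\beta=1$ is the Gross--Pitaevskii scaling.

Let $\psi(t)$ solve $i\partial_t\psi=H(t)\psi$, and let $\gamma^{(k)}_{\psi(t)}$ be its $k$-particle reduced density matrix, normalised to trace one. Suppose that $\psi(0)$ is condensed in $\Phi_0(x)\chie(y)$. One expects $\psi(t)$ to be condensed in $\ph(t)=\Phi(t)\chie$, where
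\begin{equation}\label{NLS}
i\partial_t\Phi=\big(-\partial_x^2+\Vp(t,(x,0))+b|\Phi|^2\big)\Phi=:h(t)\Phi,\qquad\Phi(0)=\Phi_0 .
\end{equation}
Theorem \ref{thm} proves this for every sequence $(N,\eps)\to(\infty,0)$ and every radial $w\ge0$ whose scattering length is $O(\eps^2/N)$. One formula gives $b$ in all regimes.

The earlier results concern bounded interactions and restrict the way in which the limit is taken. Von Keler and Teufel \cite{KT} treat waveguides for $\beta<\frac13$. Chen and Holmer treat disc-shaped traps for $\beta<\frac25$ \cite{CH1} and attractive interactions in cigar-shaped traps for $\beta<\frac37$ \cite{CH2}. The closest works are \cite{NLS} and \cite{GP}. In \cite{NLS}, Bo\ss mann covers $\beta\in(0,1)$ under the conditions $\eps^2/\mu\to0$ (admissibility) and $\mu/\eps\to0$ (moderate confinement). In \cite{GP}, Bo\ss mann and Teufel cover $\beta=1$ provided that $N\eps^{s}\to0$ for some $s<\frac25$. The disc-shaped analogue, again with restrictions on $(N,\eps)$, is in \cite{2d}. These three papers also assume that the initial energy per particle converges to the effective energy.

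The ground state analysis of Lieb, Seiringer and Yngvason \cite{LSY} needs no admissibility condition, and \cite[Remark 1e]{GP} suggests that the dynamics should not need one either. It is conjectured in \cite[Remark 2c]{NLS} that $b=0$ if $\eps/\mu\to0$; for Dirichlet confinement and $\beta<\frac13$ this is shown in \cite{KT}. We prove both statements.

Without confinement, the Gross--Pitaevskii equation was derived by Erd\H os, Schlein and Yau \cite{ESY1,ESY2}, who require only a bound on the energy per particle. Quantitative derivations were given in \cite{Pickl,BOS,BS,BK}, and a hard-core limit is studied in \cite{CLS}. We know of no earlier derivation of these dynamics for hard spheres themselves.

We count particles outside the condensate as in Pickl's method \cite{Pickl,KP}. The idea of building correlations into the counting functional appears in \cite{Pickl}, and in another form in the work of Brennecke and Kroschinsky \cite{BK}. Our proof adds two ingredients. First, we multiply the condensate wavefunction of one particle by its complete Jastrow factor \cite{Jastrow} with all other particles. The resulting operator respects hard cores, and its commutator with $H(t)$ is controlled by the energy alone. This step is related to Dyson's softening of the potential \cite{Dyson} and to the test functions of Cioranescu and Murat for perforated domains \cite{CM}. Second, we add a small damping term to the Schr\"odinger equation, in the spirit of vanishing viscosity. The damping controls the kinetic energy of the excitations, which replaces the assumption that the energy converges.

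Section \ref{sec:main} states the result. Section \ref{sec:proof} deduces it, together with convergence rates, from two propositions, which are proved in Section \ref{sec:prop}. The appendix deals with singular interactions and with the well-posedness of \eqref{NLS}.

\section{Main Result}\label{sec:main}
We begin with the coupling constant.

\begin{definition}\label{def:b}
Let $w:\R^3\to[0,\infty]$ be measurable and radial. Its scattering length $a$ is given by
$$8\pi a=\inf\Big\{\int_{\R^3}\big(2|\nabla f|^2+w|f|^2\big):\ 1-f\in\dot H^1(\R^3)\Big\}.$$
If $a<\infty$, there is a unique minimiser $f$, and $\sigma:=2\Delta f$ is a non-negative radial measure of mass $8\pi a$ (Appendix \ref{app}). For bounded $w$ one has $\sigma=wf\d z$. We set
\begin{equation}\label{b}
b_{N,\eps}:=\frac N{\eps^2}\int_{\R^3}K(y/\eps)\,\sigma(\mathrm dz),\qquad K(y):=\int_{\R^2}\chi(y')^2\chi(y'+y)^2\d y'.
\end{equation}
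\end{definition}

Let $Q\ge0$ be the quadratic form of \eqref{H} without $\Vp$. Let $\mathcal H\subseteq L^2(\R^{3N})$ be the closure of the symmetric functions in its domain, and let $H_0$ be the associated self-adjoint operator in $\mathcal H$. Then $H(t)=H_0+\sum_j\Vp(t,z_j)$. For hard spheres this imposes Dirichlet conditions at contact. The many-body and the effective energy per particle are
$$E^\psi(t):=\tfrac1N\lr{\psi,H(t)\psi},\qquad
\mathcal E^\Phi(t):=\int_\R\Big(|\Phi'|^2+\Vp(t,(x,0))|\Phi|^2+\tfrac b2|\Phi|^4\Big)\d x .$$

Fix an arbitrary sequence $(N,\eps)\to(\infty,0)$. All limits below are taken along it.
\begin{itemize}
\item[A1] \emph{Interaction.} The potentials $w=w_{N,\eps}:\R^3\to[0,\infty]$ are measurable and radial, $a\leq a_0\eps^2/N$ for a constant $a_0$, and $b_{N,\eps}\to b$.
\item[A2] \emph{Confining potential.} $V^\perp\in L^1_{\rm loc}(\R^2)$ is bounded below, and $E_0$ lies below the essential spectrum of $-\Delta_y+V^\perp$. The normalised ground state $\chi\geq0$ is $\mathcal C^1$, and $\chi$ and $\nabla\chi$ are bounded.
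\item[A3] \emph{External field.} $\Vp$ is real, continuous, and continuously differentiable in $t$. The functions $\Vp$, $\dVp$, $\nabla_y\Vp$, $\nabla_y\dVp$ and $\partial_x\Vp(t,(x,0))$ are bounded, locally uniformly in $t$.
\item[A4] \emph{Initial data.} $\psi_0=\psi_0^{N,\eps}\in\mathcal H$ and $\Phi_0\in H^1(\R)$ are normalised, and
\begin{equation}\label{A4}
\Tr\Big|\gamma^{(1)}_{\psi_0}-|\Phi_0\chie\rangle\langle\Phi_0\chie|\Big|\to0,\qquad
\lim_{L\to\infty}\ \limsup_{(N,\eps)}\ \norm{\one(H_0>NL)\psi_0}=0 .
\end{equation}
\end{itemize}

\begin{remark}\label{rem:assumptions}
(a) The second condition in \eqref{A4} says that the energy per particle is tight. By Markov's inequality it holds if $E^{\psi_0}(0)$ is bounded.

(b) By A2, $\chi$ decays exponentially in the $L^2$ sense \cite[Theorem 1]{Gr}. The function $K$ is Lipschitz, and $\int K=1$. Moreover $K\le K(0)=\int\chi^4$ and
\begin{equation}\label{K}
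K(y)\le2\norm{\chi}_\infty^2\int_{|y'|\geq|y|/2}\chi(y')^2\d y'\le C|y|^{-2}.
\end{equation}
In particular $b_{N,\eps}\le8\pi a_0\int\chi^4$. The convergence required in A1 therefore always holds along a subsequence.
\end{remark}

\begin{thm}\label{thm}
Assume A1--A4. Let $\psi(t)$ be the Schr\"odinger evolution of $\psi_0$, and let $\Phi(t)$ solve \eqref{NLS}. Then, for all $T>0$ and $k\in\mathbb N$,
\begin{equation}\label{T1}
\sup_{|t|\le T}\Tr\Big|\gamma^{(k)}_{\psi(t)}-|\Phi(t)\chie\rangle\langle\Phi(t)\chie|^{\otimes k}\Big|\to0 .
\end{equation}
If the $\psi_0$ have finite energy, then also
\begin{equation}\label{T2}
\sup_{|t|\le T}\Big|\big(E^{\psi(t)}(t)-\mathcal E^{\Phi(t)}(t)\big)-\big(E^{\psi_0}(0)-\mathcal E^{\Phi_0}(0)\big)\Big|\to0 .
\end{equation}
\end{thm}

\begin{remark}\label{rem:thm}
(a) \emph{Gross--Pitaevskii scaling.} Take $\beta=1$ in \eqref{wbeta}, with any radial $v\geq0$ of finite scattering length $a_v$. Hard spheres are included. By scaling and dominated convergence,
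$$b_{N,\eps}=\int K(\eps y/N)\,\sigma_v(\mathrm dz)\to8\pi a_v\int\chi^4 .$$
This gives the result of \cite{GP} with no condition on $(N,\eps)$.

(b) \emph{Softer scalings.} Let $0<\beta<1$. Suppose, as in \cite{NLS}, that $w$ has range $O(\mu)$ and $\norm w_\infty=O(\eps^2N^{-1}\mu^{-3})$. Then $8\pi a\le\int w=O(\eps^2/N)$ and $0\le1-f\le(8\pi|z|)^{-1}*w=O(\eps^2/(N\mu))$. Hence
$$b_{N,\eps}=\frac N{\eps^2}\int w(z)K(y/\eps)\d z+O\big((\eps^2/N)^{1-\beta}\big).$$
If $\mu/\eps\to0$, we recover the constant $b=\lim\frac N{\eps^2}\int w\int\chi^4$ of \cite{NLS}. If $\eps/\mu\to0$, then $\int K=1$ gives $b_{N,\eps}=O(\eps^2/\mu^2)$, so $b=0$ as conjectured there. For \eqref{wbeta} with $\mu/\eps\to\lambda\in(0,\infty)$ we obtain the crossover value $b=\int v(z)K(\lambda y)\d z$.

(c) Corollary \ref{cor:rate} gives rates of convergence. We do not claim that they are optimal, and we do not know whether the tightness condition can be dropped.
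\end{remark}

\section{Proof of the main theorem}\label{sec:proof}
By time reversal it suffices to consider $t\in[0,T]$. We write $\ls$ and $O(\cdot)$ for bounds whose constants depend only on $T$, $a_0$, $\norm{\Phi_0}_{H^1}$, $V^\perp$ and $\Vp$. In particular, $\norm{\Phi(t)}_\infty\le\norm{\Phi(t)}_{H^1}\ls1$ by Appendix \ref{app}. Scalar products are antilinear in the first argument. We assume $N\geq4$ and $a_0\eps\le\frac12$, and set
$$\ell:=\frac\eps N,\qquad\delta:=\eps+\frac1N,\qquad\varrho:=\eps^{1/2}+N^{-1/2}+|b_{N,\eps}-b| .$$
The length $\ell$ is chosen such that both $a/\ell$ and $N\ell$ are $O(\eps)$.

We prove all estimates for \emph{bounded and compactly supported} $w$. The constants depend on $w$ only through $a_0$, and Appendix \ref{app} removes this restriction by approximation. For such $w$ we regard $Q$ and $H(t)$ as defined on all of $L^2(\R^{3N})$.

Let $p=|\ph(t)\rangle\langle\ph(t)|$ and $q=1-p$, where $\ph(t)=\Phi(t)\chie$. An index $j$ indicates action on the $j$-th particle. For symmetric $\psi$ put
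$$\alpha(\psi):=\norm{q_1\psi}^2,\qquad D(\psi):=\norm{\partial_{x_1}q_2\psi}^2 .$$
If $\psi$ is normalised, then by \cite[Lemmas 2.1 and 2.3]{KP}
\begin{equation}\label{equiv}
\alpha(\psi)\le\Tr\big|\gamma_\psi^{(1)}-p\big|,\qquad\Tr\big|\gamma^{(k)}_\psi-p^{\otimes k}\big|\le\sqrt{8k\,\alpha(\psi)} .
\end{equation}

Let $\nc:=\nabla-\nabla\chie/\chie$. The ground state representation reads
\begin{equation}\label{gsr}
\big\langle u,\big(-\Delta+\eps^{-2}(V^\perp(y/\eps)-E_0)\big)u\big\rangle=\norm{\nc u}^2 .
\end{equation}
The $x$-component of $\nc$ is $\partial_x$, and $\nc\ph=(\Phi'\chie,0)$. Write $X=(z_2,\dots,z_N)$ and $w_{ij}=w(z_i-z_j)$, and use the same notation for other pair functions. For $\psi(z_1,X)$ and $\Xi(X)$, both symmetric in $X$, define
$$\en\psi^2:=\norm\psi^2+\norm{\nc_1\psi}^2+\norm{\nc_2\psi}^2+\norm{w_{12}^{1/2}\psi}^2,\qquad\en\Xi^2:=\norm\Xi^2+\norm{\nc_2\Xi}^2 .$$
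If $\psi$ is symmetric in all variables, then $\en\psi^2\ls\norm\psi^2+Q(\psi)/N$.

The correlations are described by a truncated scattering solution. Let $\one_\ell$ be the indicator function of $\{|z|\le\ell\}$.

\begin{lem}\label{lem:g}
The function $g:=\min\{f/f(\ell),1\}$ is Lipschitz and satisfies
$$0\le g\le1,\qquad 1-g\le\frac{a\one_\ell}{|z|},\qquad|\nabla g|\le\frac{2a\one_\ell}{|z|^2},\qquad\int\big(|\nabla g|^2+wg^2\big)\ls a .$$
Moreover $-2\Delta g+wg=U$, where
\begin{equation}\label{U}
U:=\frac{\sigma(\{|z|\le\ell\})}{f(\ell)}\,s_\ell+(1-\one_\ell)\frac\sigma f
\end{equation}
and $s_\ell$ is the uniform probability measure on $\{|z|=\ell\}$. In particular $U(\R^3)\ls a$.
\end{lem}
\begin{proof}
The function $f$ is radial and $\mathcal C^1$, with $0\le f\le1$ and $1-f=(8\pi|z|)^{-1}*\sigma$; see \cite[Appendix C]{LSSY}. Newton's theorem gives $1-f(r)\le a/r$ and $r^2f'(r)=\sigma(\{|z|\le r\})/8\pi\in[0,a]$. Thus $f$ is non-decreasing and $f(\ell)\geq1-a_0\eps\geq\frac12$. The bounds follow, since $f\le g\le 2f$. The first term in \eqref{U} comes from the jump of $g'$ at $r=\ell$, and the second is $w$ restricted to $|z|>\ell$.
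\end{proof}

\begin{remark}
The bounds of Lemma \ref{lem:g} persist for singular $w$, and they show that A4 can always be met. Let $J=\prod_{i<j}g_{ij}$ and $\ph_0=\Phi_0\chie$. Then $\norm{(1-J)\ph_0^{\otimes N}}^2\ls N^2\eps^{-2}\int(1-g)\ls\eps^2/N$, and
$$\tfrac1NQ(J\ph_0^{\otimes N})\ls1+N\eps^{-2}\int\big(|\nabla g|^2+wg^2\big)+\Big(N\eps^{-2}\int|\nabla g|\Big)^2\ls1 .$$
Hence the normalised projection of $\ph_0^{\otimes N}$ onto $\mathcal H$ satisfies A4.
\end{remark}

\begin{definition}
Let $\theta:=\prod_{j=2}^Ng_{1j}$. Define $B,B_0:L^2(\R^{3N})\to L^2(\R^{3(N-1)})$ by
$$(B\psi)(X):=\int\overline{\ph(z_1)}\,\theta(z_1,X)\,\psi(z_1,X)\d z_1,\qquad(B_0\psi)(X):=\int\overline{\ph(z_1)}\,\psi(z_1,X)\d z_1,$$
and put $F(\psi):=\norm\psi^2-\norm{B\psi}^2$.
\end{definition}

Clearly $\norm B\le1$, $B^*\Xi=\theta\ph(z_1)\Xi$ and $B_0^*B_0=p_1$. Since $(1-\theta)^2\le\sum_j(1-g_{1j})$, we have, for every $X$,
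$$\int|\ph(z_1)|^2(1-\theta)^2\d z_1\ls\eps^{-2}Na\ell^2\ls\ell^2 .$$
Therefore
\begin{equation}\label{BB0}
\norm{B-B_0}\ls\ell,\qquad|F(\psi)-\alpha(\psi)|\ls\ell\norm\psi^2 .
\end{equation}

We evaluate $F$ on solutions of the damped equation
\begin{equation}\label{damped}
\partial_t\tilde\psi=-iH(t)\tilde\psi-\kappa A(t)\tilde\psi,\qquad A(t):=\tfrac1NH(t)-\mathcal E^{\Phi(t)}(t),\qquad0\le\kappa\le1 .
\end{equation}
The operator $H(t)-H_0$ is bounded and strongly $\mathcal C^1$, and $A(t)\geq-C$. Hence \eqref{damped} has a propagator $\mathcal U_\kappa(t)$ with $\norm{\mathcal U_\kappa(t)}\ls1$, and solutions starting in $\mathcal D(H_0)$ belong to $\mathcal C^1([0,T];L^2)\cap\mathcal C([0,T];\mathcal D(H_0))$. By density it suffices to compute with such solutions. For them,
\begin{equation}\label{dissipation}
\tfrac{\mathrm d}{\mathrm dt}\norm{\tilde\psi}^2=-2\kappa\lr{\tilde\psi,A\tilde\psi},\qquad
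\tfrac{\mathrm d}{\mathrm dt}\lr{\tilde\psi,A\tilde\psi}=-2\kappa\norm{A\tilde\psi}^2+\lr{\tilde\psi,\dot A\tilde\psi},
\end{equation}
where $\dot A=\frac1N\sum_j\dVp(t,z_j)-\lr{\Phi,\dVp(t,(\cdot,0))\Phi}$ is bounded. Since $\Phi\in\mathcal C^1(\R;H^{-1})$ and $\theta\tilde\psi\in H^1$, we may also differentiate $B\tilde\psi$. This gives
\begin{equation}\label{dF}
\tfrac{\mathrm d}{\mathrm dt}F(\tilde\psi)=\gamma_c(\tilde\psi)-2\kappa\gamma_d(\tilde\psi),
\end{equation}
with a conservative and a dissipative part,
\begin{align*}
\gamma_c(\psi)&:=2\Im\Big(\lr{H\psi,B^*B\psi}-\lr{\theta\psi,h_1\,\ph(z_1)B\psi}\Big),\\
\gamma_d(\psi)&:=\Re\lr{(1-B^*B)\psi,A\psi}.
\end{align*}
Here $h_1$ is the operator $h(t)$ from \eqref{NLS} in the variable $x_1$, understood as a form. The next proposition is the main estimate.

\begin{prop}\label{prop:gamma}
For symmetric $\psi\in\mathcal D(H_0)$, with $\alpha=\alpha(\psi)$ and $D=D(\psi)$,
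\begin{align}
|\gamma_c(\psi)|&\ls\alpha+\alpha^{3/4}D^{1/4}+N^{-1/4}D^{1/2}\norm\psi+\varrho\en\psi^2,\label{gc}\\
\gamma_d(\psi)&\geq D-C\alpha-CN^{-1/2}\en\psi^2 .\label{gd}
\end{align}
\end{prop}

The second proposition is needed only for the algebraic rate.

\begin{prop}\label{prop:energy}
Let $t=0$ and $\Phi_0\in H^2(\R)$. For symmetric $\psi$ with $\en\psi\le M$,
$$\lr{\psi,A(0)\psi}\geq-C\big(\alpha(\psi)^{1/2}+N^{-1/4}+\varrho\big),$$
where $C$ also depends on $M$ and $\norm{\Phi_0}_{H^2}$.
\end{prop}

We also need a bound on $\dot A$. By A3 and $\int|y|^2\chi^2<\infty$,
\begin{equation}\label{taylor}
\norm{(W(t,z)-W(t,(x,0)))\ph}\ls\eps\qquad\text{for }W\in\{\Vp,\dVp\}.
\end{equation}

\begin{lem}\label{lem:Adot}
For symmetric $\psi$ we have $\norm{\dot A\psi}^2\ls\alpha(\psi)+\delta\norm\psi^2$.
\end{lem}
\begin{proof}
Let $Z=\dVp-\lr{\ph,\dVp\ph}$. Then $\dot A=\frac1N\sum_jZ_j+O(\eps)$ by \eqref{taylor}, and $Z=pZq+qZ$. The first part contributes $O(\norm{q_1\psi})$ to $\norm{\dot A\psi}$. For the second,
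$$\Big\lVert\frac1N\sum_jq_jZ_j\psi\Big\rVert^2\ls N^{-1}\norm\psi^2+|\lr{Z_1q_2\psi,Z_2q_1\psi}|\ls N^{-1}\norm\psi^2+\alpha(\psi).\qedhere$$
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm}.}
Let $0<\kappa\le1$ and let $\tilde\psi$ be a symmetric solution of \eqref{damped} with $\norm{\tilde\psi(0)}\ls1$. The first identity in \eqref{dissipation} gives $\int_0^T\en{\tilde\psi}^2\d t\ls\kappa^{-1}$. We insert Proposition \ref{prop:gamma} into \eqref{dF} and absorb the terms containing $D$ into $-2\kappa D$ by Young's inequality. With \eqref{BB0}, this yields
$$\tfrac{\mathrm d}{\mathrm dt}F(\tilde\psi)\le C\kappa^{-1/3}F(\tilde\psi)+C\kappa^{-1}\varrho\,\en{\tilde\psi}^2 .$$
We apply Gr\"onwall's inequality and absorb powers of $\kappa^{-1}$ into the exponential:
\begin{equation}\label{dampedbound}
\alpha(\tilde\psi(t))\ls e^{C\kappa^{-1/3}}\big(\alpha(\tilde\psi(0))+\varrho\big).
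\end{equation}

Next we remove the damping. By Duhamel's formula, for $\xi\in\mathcal D(H_0)$,
\begin{equation}\label{duhamel}
\norm{\mathcal U_\kappa(t)\xi-\mathcal U_0(t)\xi}\le\kappa\int_0^T\norm{A(s)\,\mathcal U_\kappa(s)\xi}\d s .
\end{equation}
The second identity in \eqref{dissipation} gives $\kappa\int_0^T\norm{A\,\mathcal U_\kappa\xi}^2\d s\ls\norm\xi^2+Q(\xi)/N$. The square of \eqref{duhamel} is therefore $\ls\kappa(\norm\xi^2+Q(\xi)/N)$. We use this for $\xi=\one(\kappa H_0\le N)\psi_0$, and we use the boundedness of the propagators for $\psi_0-\xi$. Together with \eqref{dampedbound}, and with $\alpha_0:=\alpha(\psi_0)$, we obtain
\begin{equation}\label{main}
\sup_{0\le t\le T}\alpha(\psi(t))\ls\kappa+\big\langle\psi_0,\min\{1,\kappa H_0/N\}\psi_0\big\rangle+e^{C\kappa^{-1/3}}(\alpha_0+\varrho)
\end{equation}
for all $0<\kappa\le1$. By Appendix \ref{app}, this holds for every $w$ allowed in A1.

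The second term in \eqref{main} is at most $\kappa L+\norm{\one(H_0>NL)\psi_0}^2$. We let first $(N,\eps)\to(\infty,0)$, then $\kappa\to0$, and then $L\to\infty$. In view of \eqref{equiv}, this proves \eqref{T1}. Finally, the difference in \eqref{T2} equals $\int_0^t\lr{\psi(s),\dot A(s)\psi(s)}\d s$, which tends to zero by Lemma \ref{lem:Adot}.\qed

\begin{cor}\label{cor:rate}
Suppose that $E^{\psi_0}(0)\le M$, and allow the constants to depend on $M$. Let $|t|\le T$.
\begin{itemize}
\item[(a)] We have $\Tr\big|\gamma^{(1)}_{\psi(t)}-p\big|\ls\big(\log(2+(\alpha_0+\varrho)^{-1})\big)^{-3/2}$.
\item[(b)] If $\Phi_0\in H^2(\R)$, then $\Tr\big|\gamma^{(1)}_{\psi(t)}-p\big|\ls\Gamma^{1/2}$, where
$$\Gamma:=\big(E^{\psi_0}(0)-\mathcal E^{\Phi_0}(0)\big)_++\alpha_0^{1/2}+\eps^{1/2}+N^{-1/4}+|b_{N,\eps}-b|$$
and the constant also depends on $\norm{\Phi_0}_{H^2}$.
\end{itemize}
\end{cor}
\begin{proof}
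(a) The second term in \eqref{main} is $O(\kappa)$. If $\alpha_0+\varrho$ is small, choose $\kappa$ such that $e^{C\kappa^{-1/3}}=(\alpha_0+\varrho)^{-1/2}$ and use \eqref{equiv}. Otherwise the claim is trivial.

(b) For $0\le s\le1$ let $\psi^s=e^{-sA(0)}\psi_0$. The quantity $\lr{\psi^s,A(0)\psi^s}$ is non-increasing, so $\en{\psi^s}\ls1$. At the fixed time $t=0$ we have $\frac{\mathrm d}{\mathrm ds}F(\psi^s)=-2\gamma_d(\psi^s)$. Hence \eqref{gd} and \eqref{BB0} give $\alpha(\psi^s)\ls\alpha_0+N^{-1/2}$. By Proposition \ref{prop:energy},
$$2\int_0^1\norm{A(0)\psi^s}^2\d s=\lr{\psi_0,A(0)\psi_0}-\lr{\psi^1,A(0)\psi^1}\ls\Gamma .$$
We can therefore fix $s$ with $\norm{A(0)\psi^s}^2+\norm{\psi^s-\psi_0}^2\ls\Gamma$.

Let $\tilde\psi(t)=\mathcal U_1(t)\psi^s$. By \eqref{dampedbound} and Lemma \ref{lem:Adot}, $\alpha(\tilde\psi)+\norm{\dot A\tilde\psi}^2\ls\Gamma$. Since $A(t)$ commutes with the generator of \eqref{damped}, the function $A\tilde\psi$ solves \eqref{damped} with the source term $\dot A\tilde\psi$, in the dual of $\mathcal D(H_0)$. Duhamel's formula gives $\norm{A(t)\tilde\psi(t)}\ls\Gamma^{1/2}$. Now \eqref{duhamel} yields $\norm{\tilde\psi(t)-\psi(t)}^2\ls\Gamma$, and so $\alpha(\psi(t))\ls\Gamma$.
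\end{proof}

In the regime $\eps^2\ll\mu\ll\eps$, Remark \ref{rem:thm}(b) shows that the rate in part (b) is at least as good in $N$ and $\eps$ as the rate in \cite{NLS}. We have not tracked the dependence on $T$.

\section{Proofs of the propositions}\label{sec:prop}
Throughout this section the time is fixed. Unless stated otherwise, $\psi$ and $\Xi$ are symmetric in $X$ with $\en\psi,\en\Xi<\infty$, and
$$G:=\ph(z_1)\Xi(X).$$

\subsection{Preliminaries}
Let $p^\chi$ be the projection onto $\chie$ in the variable $y$, and let $q^\chi=1-p^\chi$. For a one-particle function $u$, write $\en u^2=\norm u^2+\norm{\nc u}^2$. Note that $\norm\ph_\infty+\norm{\nabla\ph}\ls\eps^{-1}$.

\begin{lem}\label{lem:onebody}
We have
\begin{equation}\label{apriori}
\norm{q^\chi u}\ls\eps\en u,\qquad\norm{\nabla q^\chi u}\ls\en u,\qquad\norm{\nabla u}\ls\eps^{-1}\en u .
\end{equation}
For $W\geq0$, uniformly in $z'\in\R^3$,
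\begin{equation}\label{formbound}
\int W(z-z')|u(z)|^2\d z\ls\big(\eps^{-2}\norm W_1+\norm{|z|^2W}_\infty\big)\en u^2 .
\end{equation}
In particular,
\begin{equation}\label{hardy}
\int\frac{\one_\ell(z-z')}{|z-z'|^2}|u|^2\d z\ls\frac\delta\eps\en u^2,\qquad\int\big(1-g(z-z')\big)|u|^2\d z\ls\frac{a\delta}N\en u^2 .
\end{equation}
\end{lem}
\begin{proof}
The transverse spectral gap is of order $\eps^{-2}$, which gives the first bound in \eqref{apriori}. Since $V^\perp$ is bounded below, \eqref{gsr} implies $\norm{\nabla u}^2\le\norm{\nc u}^2+C\eps^{-2}\norm u^2$. This gives the third bound. Applied to $q^\chi u$, it gives the second, because $q^\chi$ commutes with the operator in \eqref{gsr}.

For \eqref{formbound}, split $u=p^\chi u+q^\chi u$. The one-dimensional Sobolev inequality gives $\norm{p^\chi u}_\infty\ls\eps^{-1}\en u$, and Hardy's inequality applies to $q^\chi u$. Finally, \eqref{hardy} follows from $1+\ell/\eps^2=\delta/\eps$ and $1-g\le a\ell\,\one_\ell|z|^{-2}$.
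\end{proof}

Next, we have
$$\nc_2B\psi=B\nc_2\psi+\int\overline{\ph(z_1)}\,(\nabla_2\theta)\,\psi\d z_1 ,\qquad\int|\ph(z_1)|^2|\nabla_2\theta|^2\d z_1\ls\frac a{\eps^2}\ls\frac1N .$$
With \eqref{BB0}, it follows that
\begin{equation}\label{gradB}
\norm{\nc_2B\psi-B_0\nc_2\psi}\ls N^{-1/2}\en\psi,\qquad\en{B\psi}\ls\en\psi .
\end{equation}

The one-dimensional contact interaction will be expressed through the traces
$$(\tau_s\psi)(x,z_3,\dots,z_N):=\iint\chie(y_1)\chie(y_2)\,\psi\big((x+s,y_1),(x,y_2),z_3,\dots,z_N\big)\d y_1\d y_2 ,$$
where $s\in\R$. We write $\tau=\tau_0$. The Sobolev inequality and the fundamental theorem of calculus in $x_1$ give, without any symmetry assumption,
\begin{equation}\label{trace}
\norm{\tau_s\psi}^2\le\norm\psi\norm{\partial_{x_1}\psi},\qquad\norm{(\tau_s-\tau)\psi}\le|s|^{1/2}\norm{\partial_{x_1}\psi},\qquad\norm{\tau p_j\psi}\le\norm\Phi_\infty\norm{p_j\psi}
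\end{equation}
for $j=1,2$. The first two bounds imply
\begin{equation}\label{holder}
|\lr{\tau_s\psi,\tau_s\psi'}-\lr{\tau\psi,\tau\psi'}|\ls|s|^{1/2}\big(\norm\psi+\norm{\partial_{x_1}\psi}\big)\big(\norm{\psi'}+\norm{\partial_{x_1}\psi'}\big).
\end{equation}

\subsection{Softening of the interaction}
Let $\theta':=\prod_{k\geq3}g_{1k}$, so that $\theta=g_{12}\theta'$. For $i=1,2$ define
$$I_i:=(N-1)\Big(\lr{\nabla_i\psi,\theta'(\nabla_ig_{12})G}-\lr{\psi,\theta'(\nabla_ig_{12})\cdot\nabla_iG}+\tfrac12\lr{\psi,w_{12}\theta G}\Big).$$
These expressions appear when $\theta$ is commuted through the energy. Indeed, for each $j$,
$$\lr{\nc_j\psi,\nc_j(\theta G)}-\lr{\nc_j(\theta\psi),\nc_jG}=\lr{\nabla_j\psi,(\nabla_j\theta)G}-\lr{\psi,(\nabla_j\theta)\cdot\nabla_jG}.$$
Let $Q'$ be the analogue of $Q$ for the particles $2,\dots,N$, and put
$$Q_1(\psi,\psi'):=\lr{\nc_1\psi,\nc_1\psi'}+\tfrac12\sum_{j\geq2}\lr{\psi,w_{1j}\psi'}.$$
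The symmetry in $X$ and the identity $\nc_1G=(\partial_{x_1}G,0)$ give
\begin{align}
Q_1(\psi,\theta G)&=\lr{\partial_{x_1}(\theta\psi),\partial_{x_1}G}+I_1,\label{Q1}\\
Q(\psi,\theta G)&=\lr{\partial_{x_1}(\theta\psi),\partial_{x_1}G}+I_1+I_2+Q'(B\psi,\Xi).\label{Q}
\end{align}
In \eqref{Q}, the interactions among the particles $2,\dots,N$ pass into $Q'$ without any error.

\begin{lem}\label{lem:soft}
For $i=1,2$,
\begin{align}
N\big\langle|\psi|,|\nabla g_{12}|\,|\nabla_iG|\big\rangle&\ls\delta\,\en\psi\en\Xi,\label{cross}\\
\big|I_i-\tfrac{N-1}2\lr{\psi,U_{12}G}\big|&\ls\delta^{1/2}\en\psi\en\Xi .\label{soft}
\end{align}
\end{lem}
\begin{proof}
Let $r=|z_1-z_2|$, and let $\one_\ell$ stand for $\one(r\le\ell)$. By Lemma \ref{lem:g}, the left side of \eqref{cross} is at most $2Na\norm{r^{-1}\one_\ell\psi}\,\norm{r^{-1}\one_\ell\nabla_iG}$. By \eqref{hardy}, the first norm is $\ls(\delta/\eps)^{1/2}\en\psi$. We claim that
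$$\norm{r^{-1}\one_\ell\nabla_iG}\ls(\delta/\eps)^{1/2}\eps^{-1}\en\Xi .$$
For $i=1$, apply \eqref{hardy} to $\Xi$ in the variable $z_2$ and use $\norm{\nabla\ph}\ls\eps^{-1}$. For $i=2$, apply \eqref{hardy} to $\ph$ and use $\norm{\nabla_2\Xi}\ls\eps^{-1}\en\Xi$. Since $Na\ls\eps^2$, this proves \eqref{cross}.

We now test the equation $-2\Delta g+wg=U$ with $\overline\psi G$ in the variable $z_i$. This is allowed because $\overline\psi G\in W^{1,1}$, the functions $\nabla g$ and $w$ are bounded, and $U$ is a bounded function plus a surface measure. The result is
$$\lr{\nabla_i\psi,(\nabla_ig_{12})G}+\lr{\psi,(\nabla_ig_{12})\cdot\nabla_iG}+\tfrac12\lr{\psi,w_{12}g_{12}G}=\tfrac12\lr{\psi,U_{12}G}.$$
Consequently,
\begin{align*}
\tfrac12\lr{\psi,U_{12}G}-\frac{I_i}{N-1}={}&\lr{\psi,(1+\theta')(\nabla_ig_{12})\cdot\nabla_iG}\\
&+\lr{\nabla_i\psi,(1-\theta')(\nabla_ig_{12})G}+\tfrac12\lr{\psi,(1-\theta')w_{12}g_{12}G}.
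\end{align*}
The first term is controlled by \eqref{cross}. For the other two, let $m$ be $|\nabla g|$ or $w^{1/2}g$, so that $\int m^2\ls a$. We use $(1-\theta')^2\le\sum_{k\geq3}(1-g_{1k})$, integrate first over $z_k$ with \eqref{hardy}, and then integrate over $z_1$. This gives
$$\norm{(1-\theta')m_{12}G}^2\ls N\cdot\frac{a\delta}N\cdot\frac a{\eps^2}\,\en\Xi^2\ls\frac{\eps^2\delta}{N^2}\en\Xi^2 .$$
Since $\norm{\nabla_i\psi}+\norm{w_{12}^{1/2}\psi}\ls\eps^{-1}\en\psi$, both terms are $\ls N^{-1}\delta^{1/2}\en\psi\en\Xi$.
\end{proof}

\subsection{Dimensional reduction}
The softened interaction can be replaced by a one-dimensional contact interaction.

\begin{lem}\label{lem:reduction}
We have $\big|(N-1)\lr{\psi,U_{12}G}-b\lr{\tau\psi,\tau G}\big|\ls\varrho\,\en\psi\en\Xi$.
\end{lem}
\begin{proof}
\emph{Step 1: transverse excitations of particle $1$.}
We keep the sum over all partners of particle $1$, which is what avoids an admissibility condition. For fixed $X$, put $\Lambda_X=\sum_{j\geq2}U(\cdot-z_j)$ and $\zeta_X=\ph\,\overline{q^\chi\psi(\cdot,X)}$. By symmetry,
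$$(N-1)\lr{q^\chi_1\psi,U_{12}G}=\int\Xi(X)\Big(\int\zeta_X\d\Lambda_X\Big)\d X .$$
Let $Y(z)=e^{-|z|/\eps}/(4\pi|z|)$ be the Green function of $-\Delta+\eps^{-2}$. Then
$$\Big|\int\zeta_X\d\Lambda_X\Big|^2\le\big(\norm{\nabla\zeta_X}^2+\eps^{-2}\norm{\zeta_X}^2\big)\,\mathcal Y(X),\qquad\mathcal Y(X):=\iint Y(z-z')\,\Lambda_X(\mathrm dz)\Lambda_X(\mathrm dz').$$
The first factor is $\ls\eps^{-2}\en{\psi(\cdot,X)}^2$. This follows from \eqref{apriori} together with $\norm\ph_\infty\ls\eps^{-1}$ and $\norm{\nabla_y\ph}_\infty\ls\eps^{-2}$. For the term containing $\Phi'$, with $u=q^\chi\psi(\cdot,X)$, we use
$$\norm{\Phi'\chie u}\le\norm{\chie}_\infty\norm{\Phi'}\sup_x\norm{u(x,\cdot)}_{L^2(\R^2)}\ls\eps^{-1}\en u .$$

Now expand $\mathcal Y$ as a double sum over particles. The measure $U$ is radial and supported in $|z|\geq\ell$, so each diagonal term is $\ls a^2/\ell$ by Newton's theorem. For the off-diagonal terms we apply \eqref{formbound} to $\Xi$, with $\norm Y_1=\eps^2$ and $|z|^2Y\ls\eps$. We obtain
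$$\int\mathcal Y|\Xi|^2\d X\ls\big(Na^2/\ell+N^2a^2\big)\en\Xi^2\ls\eps^3\en\Xi^2 .$$
By the Cauchy--Schwarz inequality in $X$,
$$(N-1)|\lr{q_1^\chi\psi,U_{12}G}|\ls\eps^{1/2}\en\psi\en\Xi .$$

\emph{Step 2: transverse excitations of particle $2$.}
Let $\psi'$ and $G'$ lie in the range of $p_1^\chi$. We have $N\norm{\chie}_\infty^2U(\R^3)\ls1$. Taking the supremum over $x_1$ for fixed $X$ therefore gives
$$N|\lr{\psi',U_{12}G'}|\ls\big(\norm{\psi'}\,\norm{\partial_{x_1}\psi'}\,\norm{G'}\,\norm{\partial_{x_1}G'}\big)^{1/2}.$$
By \eqref{apriori}, $\norm{q_2^\chi\psi}\ls\eps\en\psi$ and $\norm{q_2^\chi G}\ls\eps\en\Xi$. Hence we may insert $p_2^\chi$ on both sides, with an error $O(\eps^{1/2}\en\psi\en\Xi)$. What remains is
\begin{equation}\label{nu}
(N-1)\lr{p_1^\chi p_2^\chi\psi,U_{12}p_2^\chi G}=\int_\R\lr{\tau_s\psi,\tau_sG}\,\nu(\mathrm ds),
\end{equation}
where $\nu$ is the image of the measure $(N-1)\eps^{-2}K(y/\eps)\,U(\mathrm dz)$ under $z\mapsto x$.

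\emph{Step 3: the measure $\nu$.}
According to \eqref{U}, the measure $U$ is obtained from $\sigma$ in two steps. First, the mass in $\{|z|\le\ell\}$ is moved to the boundary of this ball, which changes $K(y/\eps)$ by $O(\ell/\eps)=O(1/N)$. Second, the measure is multiplied by a density $1+O(a/\ell)=1+O(\eps)$. Hence $\nu(\R)=b_{N,\eps}+O(\delta)$.

Since $K$ is bounded, \eqref{K} gives $K(y)\ls|y|^{-1/2}$. The average of $(|x|/|y|)^{1/2}$ over a sphere centred at the origin is finite and independent of the radius. As $U$ is radial, it follows that
$$\int|s|^{1/2}\,\nu(\mathrm ds)\ls N\eps^{-2}\,\eps^{1/2}\int(|x|/|y|)^{1/2}\,U(\mathrm dz)\ls\eps^{1/2}.$$
This is why no assumption on the range of $w$ is needed. The lemma now follows from \eqref{nu} and \eqref{holder}.
\end{proof}

Lemmas \ref{lem:soft} and \ref{lem:reduction} together give
\begin{equation}\label{I}
I_i=\tfrac b2\lr{\tau\psi,\tau G}+O\big(\varrho\,\en\psi\en\Xi\big),\qquad i=1,2 .
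\end{equation}

\subsection{The one-dimensional mean-field estimate}
The next proof uses the symmetrisation argument of \cite{KP,Pickl}. A related mollification of the contact interaction appears in \cite{Ros}.

\begin{lem}\label{lem:1d}
Let $\psi$ be symmetric in all variables, $\alpha=\alpha(\psi)$ and $D=D(\psi)$. Then
$$\big|\lr{\tau q_1\psi,\tau p_1\psi}-\lr{q_1\psi,|\Phi(x_1)|^2p_1\psi}\big|\ls\alpha+\alpha^{3/4}D^{1/4}+N^{-1/4}D^{1/2}\norm\psi+N^{-1/2}\norm\psi^2 .$$
\end{lem}
\begin{proof}
Insert $1=p_2+q_2$ in both arguments of both scalar products. The terms with $p_2$ on both sides cancel exactly. The terms $\lr{q_1q_2\psi,|\Phi(x_1)|^2p_1q_2\psi}$ and $\lr{\tau q_1p_2\psi,\tau p_1q_2\psi}$ are $O(\alpha)$, the latter by \eqref{trace}. Since $\norm{\partial_{x_1}q_1q_2\psi}\ls(D+\alpha)^{1/2}$, the bounds \eqref{trace} also give
$$|\lr{\tau q_1q_2\psi,\tau p_1q_2\psi}|\ls\alpha^{1/4}(D+\alpha)^{1/4}\alpha^{1/2}.$$

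It remains to bound $\lr{\tau q_1q_2\psi,\tau p_1p_2\psi}$. Let $\eta$ be $N^{1/2}$ times the indicator function of $[0,N^{-1/2}]$, and write $\eta_{1j}=\eta(x_1-x_j)$. We average \eqref{holder} over $s$ with the weight $\eta$. Up to an error $O(N^{-1/4}(D+\alpha)^{1/2}\norm\psi)$, the remaining term then equals
\begin{equation}\label{pair}
\lr{q_1q_2\psi,\eta_{12}p_1p_2\psi}=\Big\langle q_1\psi,\frac1{N-1}\sum_{j\geq2}q_j\eta_{1j}p_1p_j\psi\Big\rangle .
\end{equation}
Expand the squared norm of the second argument. Its diagonal terms contribute $O(N^{-1/2}\norm\psi^2)$, because $\norm{\eta_{12}p_1}^2\le\norm\Phi_\infty^2\norm\eta_2^2\ls N^{1/2}$. The off-diagonal terms satisfy
$$|\lr{\eta_{12}p_1p_2q_3\psi,\eta_{13}p_1p_3q_2\psi}|\le\norm{(\eta_{12}\eta_{13})^{1/2}p_1p_2}^2\,\alpha\le\norm\Phi_\infty^4\,\alpha .$$
Thus \eqref{pair} is $O(\alpha+N^{-1/2}\norm\psi^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gamma}}
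Take $\Xi=B\psi$. Then $B^*B\psi=\theta G$, and $\en\Xi\ls\en\psi$ by \eqref{gradB}.

\subsubsection{The bound for $\gamma_c$}
We insert \eqref{Q} into the definition of $\gamma_c$. The term $Q'(B\psi,\Xi)=Q'(\Xi)$ is real, and so is
$$\sum_{j\geq2}\lr{\psi,\Vp(t,z_j)\theta G}=\sum_{j\geq2}\lr{\Xi,\Vp(t,z_j)\Xi}.$$
The first term in \eqref{Q} cancels against the kinetic part of $h_1$. Therefore
$$\gamma_c(\psi)=2\Im\Big(I_1+I_2-b\lr{\theta\psi,|\Phi(x_1)|^2G}+\big\langle\theta\psi,\big(\Vp(t,z_1)-\Vp(t,(x_1,0))\big)G\big\rangle\Big).$$
The last term is $O(\eps\norm\psi^2)$ by \eqref{taylor}. We apply \eqref{I} to $I_1+I_2$. By \eqref{BB0}, we have $\norm{(1-\theta)G}+\norm{G-p_1\psi}\ls\ell\norm\psi$. Since $G-p_1\psi$ lies in the range of $p_1$, \eqref{trace} also gives $\norm{\tau(G-p_1\psi)}\ls\ell\norm\psi$. Hence
$$\gamma_c(\psi)=2b\Im\Big(\lr{\tau\psi,\tau p_1\psi}-\lr{\psi,|\Phi(x_1)|^2p_1\psi}\Big)+O\big(\varrho\en\psi^2\big).$$
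Write $\psi=p_1\psi+q_1\psi$ in the first arguments. The contribution of $p_1\psi$ is real, and Lemma \ref{lem:1d} bounds the rest. This proves \eqref{gc}.

\subsubsection{The bound for $\gamma_d$}
By \eqref{cross} and \eqref{I}, the first three terms on the right of \eqref{Q} are $O(\en\psi^2)$. Thus
$$\Re\lr{(1-B^*B)\psi,H_0\psi}=Q(\psi)-Q'(B\psi)+O(\en\psi^2).$$
For $j,k\geq2$, the function $w_{jk}^{1/2}$ commutes with the contraction $B$, so $\norm{w_{jk}^{1/2}B\psi}\le\norm{w_{jk}^{1/2}\psi}$. The terms of $Q(\psi)$ that involve particle $1$ are non-negative. With \eqref{gradB}, we conclude that
$$\frac{Q(\psi)-Q'(B\psi)}{N-1}\geq\norm{\nc_2\psi}^2-\norm{\nc_2B\psi}^2\geq\norm{q_1\nc_2\psi}^2-CN^{-1/2}\en\psi^2 .$$
Here $\norm{q_1\nc_2\psi}^2\geq\norm{\partial_{x_2}q_1\psi}^2=D$. Since $D\le\en\psi^2$, the part $H_0/N$ of $A$ contributes at least $D-CN^{-1/2}\en\psi^2$ to $\gamma_d$.

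The rest of $A$ is $N^{-1}\Vp(t,z_1)$ plus a bounded real function of $X$. The former contributes $O(N^{-1}\norm\psi^2)$. The latter commutes with $1-B^*B\geq0$ and so contributes $O(F(\psi))$. In view of \eqref{BB0}, this proves \eqref{gd}.\qed

\subsection{Proof of Proposition \ref{prop:energy}}
Here we take $\Xi=B_0\psi$, so that $G=p_1\psi$ and $\en\Xi\ls1$. The form $Q_1$ is non-negative and $Q(\psi)=NQ_1(\psi)$. Hence
\begin{equation}\label{square}
\tfrac1NQ(\psi)\geq2\Re Q_1(\psi,\theta G)-Q_1(\theta G).
\end{equation}
For $\psi'$ symmetric in $X$, set
$$S(\psi'):=\lr{\psi',-\partial_{x_1}^2G}+\tfrac b2\lr{\tau\psi',\tau G}.$$
Applying \eqref{hardy} to $\Xi$ gives $\norm{(1-\theta)\partial_{x_1}^2G}^2\ls a\delta$. Then \eqref{Q1} and \eqref{I} yield
\begin{equation}\label{S}
Q_1(\psi',\theta G)=S(\psi')+O(\varrho\en{\psi'}).
\end{equation}

Choose $\psi'=\theta G$. We have $\norm{\nc_2(\theta G)}\le\norm{\nc_2\Xi}+\norm{(\nabla g_{12})G}\ls1$. Therefore
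$$\en{\theta G}^2\ls1+Q_1(\theta G)\ls1+\en{\theta G},$$
so $\en{\theta G}\ls1$. Since $\norm{(1-\theta)G}\ls\ell$, the first bound in \eqref{trace} gives $\norm{\tau(1-\theta)G}\ls\ell^{1/2}$. Hence $Q_1(\theta G)=S(G)+O(\varrho)$. Using \eqref{S} also for $\psi'=\psi$, we turn \eqref{square} into
$$\tfrac1NQ(\psi)\geq S(p_1\psi)+2\Re S(q_1\psi)-C\varrho .$$

Let $\alpha=\alpha(\psi)$. Since $D(\psi)\ls1$, Lemma \ref{lem:1d} gives $|S(q_1\psi)|\ls\alpha^{1/2}+N^{-1/4}$. By \eqref{trace}, $\norm{\tau p_1q_2\psi}\ls\alpha^{1/2}$, while $\norm{\tau p_1p_2\psi}^2=\norm{\Phi_0}_4^4\norm{p_1p_2\psi}^2$. Thus
$$S(p_1\psi)=\big(\norm{\Phi_0'}^2+\tfrac b2\norm{\Phi_0}_4^4\big)\norm\psi^2+O(\alpha^{1/2}).$$
Finally, \eqref{taylor} gives
$$\lr{\psi,\Vp(0,z_1)\psi}=\lr{\Phi_0,\Vp(0,(\cdot,0))\Phi_0}\norm\psi^2+O(\alpha^{1/2}+\eps).$$
Adding these estimates proves the proposition.\qed

\appendix
\section{Singular interactions and well-posedness}\label{app}

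\paragraph{The scattering problem.}
Let $w$ be as in Definition \ref{def:b}, with $a<\infty$. For $n\geq1$ put $w_n=\min\{w,n\}\one(|z|\le n)$, and let $a_n$, $f_n$ and $\sigma_n$ be the associated quantities. Then $a_n$ is non-decreasing and $a_n\le a$, so $1-f_n$ is bounded in $\dot H^1$. If $f$ is a weak limit point of $f_n$, lower semicontinuity and monotone convergence give
$$\int\big(2|\nabla f|^2+wf^2\big)\le8\pi\lim_n a_n .$$
Hence $f$ is a minimiser, which is unique by strict convexity, and $a_n\to a$. It follows that $\sigma_n\to\sigma=2\Delta f$ as distributions, so $\sigma$ is a non-negative radial measure.

The bound $1-f\le a/|z|$ passes to the limit. Thus $w$ is integrable on $\{|z|>2a\}$, and $\sigma_n\le w$ there. The measures $\sigma_n$ are therefore tight and converge against bounded continuous functions. In particular $\sigma(\R^3)=8\pi a$, and $b_{N,\eps}(w_n)\to b_{N,\eps}(w)$ at fixed $N$ and $\eps$.

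\paragraph{The many-body dynamics.}
Fix $N$ and $\eps$. The forms $Q_n$ belonging to $w_n$ increase to $Q$. We use the monotone convergence theorem for closed forms whose limit need not be densely defined \cite{Simon}. It states that $(H_{0,n}+1)^{-1}\to(H_0+1)^{-1}P$ strongly on the symmetric subspace, where $P$ is the projection onto $\mathcal H$. Consequently $u(H_{0,n})\xi\to u(H_0)\xi$ for all $\xi\in\mathcal H$ and all bounded continuous functions $u$.

The symmetric form domain is invariant under multiplication by bounded symmetric Lipschitz functions. By approximation, $\mathcal H$ is invariant under $\sum_j\Vp(t,z_j)$. The Dyson series in this bounded perturbation therefore converges term by term, with a majorant independent of $n$. Hence the solutions $\psi_n(t)$ with initial datum $\psi_0$ converge to $\psi(t)$ in norm.

The constants in \eqref{main} and in Corollary \ref{cor:rate} do not depend on $n$, and the initial energies for $w_n$ are at most the initial energy for $w$. So these estimates pass to the limit. For \eqref{T2} we also used the identity
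$$E^{\psi(t)}(t)-E^{\psi_0}(0)=\int_0^t\lr{\psi(s),\dVp(s,z_1)\psi(s)}\d s .$$
It holds for every $w$ by differentiation when $\psi_0\in\mathcal D(H_0)$, and it extends to the form domain by density.

\paragraph{The effective equation.}
The space $H^1(\R)$ is an algebra, and by A3 multiplication by $\Vp(t,(\cdot,0))$ is bounded on it, locally uniformly in $t$. The usual contraction argument gives a unique local solution $\Phi\in\mathcal C(H^1)\cap\mathcal C^1(H^{-1})$ of \eqref{NLS}. It conserves the $L^2$ norm and satisfies
$$\tfrac{\mathrm d}{\mathrm dt}\mathcal E^{\Phi(t)}(t)=\lr{\Phi,\dVp(t,(\cdot,0))\Phi}.$$
Since $b\geq0$, the norm $\norm{\Phi(t)}_{H^1}$ stays bounded on bounded time intervals, and the solution is global.

\end{document}
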